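\documentstyle[preprint,aps,prb,tighten]{revtex}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}\,}
\def\Det{{\rm Det}\,}
\def\adj{{\rm adj}\,}

\begin{document}
\title{Microscopic Theory of Hard-Edge Parametric Correlations in Ballistic Cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The joint distribution of the largest transmission eigenvalues of a chaotic cavity with many channels is derived from a random Hamiltonian. The result holds for any finite set of energies and perturbations, in all three Dyson classes. The limit is given by the singular values of an infinite Gaussian matrix pencil and depends on the perturbations only through an explicit quadratic form. For two parameter values this proves the hard-edge predictions of Mac\^edo's Brownian motion model and fixes its free constant. For three or more values the limit is not a Markov process. We obtain in closed form the joint law of position, velocity and curvature of the most open channel.
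\par\noindent
Pacs numbers: 73.23.Ad, 05.45.Mt, 05.40.-a, 02.10.Yn
\end{abstract}

\section{Introduction}

Random matrix theory describes both the levels of a chaotic system and their motion under an external perturbation. For closed systems this motion becomes universal after one rescaling of the parameter \cite{SA}, and correlations between two parameter values are reproduced by Dyson's Brownian motion \cite{Dyson,BR}.

In an open cavity the relevant levels are the transmission eigenvalues $T_j$ \cite{RMP}, whose spectrum has a hard edge at $T=1$. Mac\^edo \cite{Macedo} proposed to describe their motion near this edge by a diffusion of the $\Omega$-matrices of Slevin and Nagao \cite{SN}. He solved the model for broken time-reversal symmetry and found a universal two-point function built from Bessel functions. As he pointed out, the model is phenomenological. It is not derived from the scattering problem, its time is identified with the square of the parameter difference by assumption, and it contains an undetermined friction coefficient.

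The same function arises for chiral Gaussian matrices \cite{AST}, and the Brownian model is now well understood through the extended Bessel kernel and its line ensemble \cite{FNH,TW,KT}. Diffusions of the S-matrix itself have also been postulated \cite{FP}. Calculations that start from the cavity have addressed other quantities: the conductance correlator \cite{Efetov}, energy-dependent moments of $S$ \cite{Novaes}, the distribution of first derivatives of $S$ \cite{BFB}, and the transmission eigenvalues at a single parameter value \cite{HMF,EKN}. A recent review is Ref.~\onlinecite{FS}. We know of no derivation of the parametric hard-edge law from a scattering Hamiltonian.

Here we give such a derivation and extend it to any finite number of parameter values. Let the leads carry $N_1$ and $N_2$ channels, let $N=N_1+N_2$, and let a matrix $V$ be added to the Hamiltonian. We prove that as $N\to\infty$ the numbers $[N_1N_2(1-T_j)]^{1/2}$ converge, jointly for several $V$, to the singular values of
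\be
{\rm diag}(\xi_1,\xi_2,\dots)+Y(V).
\label{pencil}
\ee
The $\xi_j$ are the hard-edge points of the Laguerre ensemble. The $Y(V)$ are infinite Gaussian matrices, independent of the $\xi_j$, whose off-diagonal entries have covariance
\be
g(V,V')={4N_1N_2\over N^2}\Bigl[\tr VV'+{\tr V\,\tr V'\over N}\Bigr].
\label{metric}
\ee
The perturbations are deterministic and need not commute. A shift of the Fermi energy, which merely translates the levels of a closed system, is included.

The main obstacle is that the change of the reflection matrix has norm of order $N^{-1/2}$, while its singular values are spaced by $N^{-1}$. Perturbation theory in the norm is therefore useless. We expand determinants in orthogonal terms instead, and bound the coefficients by evaluating the expansion at auxiliary points where the matrix is well conditioned.

Section II defines the cavity and estimates the change of its S-matrix. Section III constructs the limit (\ref{pencil}). Convergence is proved in section IV, where the two-point function is also recovered. Section V gives the curvature distribution, and section VI contains our conclusions.

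\section{S-matrix of a Perturbed Cavity}

We treat the classes $\beta=1,2,4$ together. Hermitian matrices and rotations have real, complex or quaternion entries respectively. A quaternion is a $2\times2$ block on which complex numbers act as scalars. Kramers pairs are counted once, also in traces. We write $\|\cdot\|$ for the operator norm and $\|Z\|_2^2=\tr Z^\dagger Z$. Constants $C,c$ do not depend on $N$, and $o(1)$ means convergence to zero in probability.

Let ${\cal S}_k$ be the complex span of the Hermitian $k\times k$ matrices. Its elements are symmetric, arbitrary or self-dual. On ${\cal S}_k$, $\Det$ is the determinant for $\beta=1,2$ and the quaternion determinant (a Pfaffian) for $\beta=4$. In every case $\adj Z=(\Det Z)Z^{-1}$ is a polynomial, $\ln\Det Z=\tr\ln Z$, and Schur's formula for block matrices holds. For diagonal $d$ one has $\Det(dZd)=\prod_jd_j^2\,\Det Z$.

The cavity has $N$ contact sites (block 1) and $M$ interior sites (block 2). Its Hamiltonian is taken from the Lorentzian ensemble,
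\be
P(H)\propto\Det(1+H^2)^{-s},\qquad s=\beta(N+M-1)/2+1 .
\ee
The level spacing is $\Delta=\pi/(N+M)$, and for large dimension the local level and eigenvector statistics are those of the Gaussian ensemble \cite{Brouwer}. With ideal leads and a Hermitian perturbation $V$ of the interior, the scattering matrix is
\be
S_V=1-2i\left[(H+i\oplus V)^{-1}\right]_{11}.
\label{S}
\ee
An energy shift corresponds to $V=E\cdot1$. (Shifting the contact sites too changes $S_V$ by at most $2|E|$ in norm. This is negligible below if $M\gg N^{3/2}$.)

We let $N\to\infty$ with $cN\le n\equiv N_1\le N_2$ and with any $M=M(N)$. We assume
\be
\tr V^2\le C,\qquad|\tr V|\le CN^{1/2},\qquad\|V\|\le CN^{-1/2}.
\label{hyp}
\ee
The first two conditions keep (\ref{metric}) bounded. The third spreads a perturbation of this strength over at least of order $N$ states. For $M\ge N$ they are met by energy shifts $E=O(N^{1/2}/M)$, and by typical Gaussian matrices with $\tr V^2=O(1)$.

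The reflection matrix $r_V$ is the upper $n\times n$ block of $S_V$. With $R_j=1-T_j$ the increasing eigenvalues of $r_V^\dagger r_V$, we define
\be
x_j(V)=\left[N_1N_2R_j(V)\right]^{1/2}.
\ee

We first separate $S_0$ from the effect of $V$, using a block decomposition that goes back to Hua \cite{Hua}. The inverse of $H$ is again Lorentzian \cite{Brouwer}. Write
\be
H^{-1}=\pmatrix{K&J^\dagger\cr J&L\cr},\qquad\phi=J(1+K^2)^{-1/2},
\ee
and define $L_0$ by $L-\phi K\phi^\dagger=(1+\phi\phi^\dagger)^{1/2}L_0(1+\phi\phi^\dagger)^{1/2}$. Schur's formula gives
\be
|\Det(1+iH^{-1})|^2=\Det(1+K^2)\,\Det(1+\phi^\dagger\phi)^2\,\Det(1+L_0^2).
\ee
The Jacobian of $(J,L)$ with respect to $(\phi,L_0)$ is $\Det(1+K^2)^{\beta M/2}\Det(1+\phi^\dagger\phi)^{\beta(M-1)/2+1}$. Hence $K$, $\phi$ and $L_0$ are independent, with densities proportional to
\be
\Det(1+K^2)^{-s+\beta M/2},\quad\Det(1+\phi^\dagger\phi)^{-\beta N-\beta(M-1)/2-1},\quad\Det(1+L_0^2)^{-s}.
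\label{dens}
\ee
In particular $S_0=(1-iK)/(1+iK)$ belongs to the circular ensemble.

The resolvent identity applied to (\ref{S}) gives
\be
S_V=S_0^{1/2}\Sigma_VS_0^{1/2},\qquad\Sigma_V=1+2i\phi^\dagger V(1+GV)^{-1}\phi,
\label{fact}
\ee
where $S_0^{1/2}=(1-iK)(1+K^2)^{-1/2}$ and
\be
G=(1+\phi\phi^\dagger)^{1/2}L_0(1+\phi\phi^\dagger)^{1/2}-i\phi\phi^\dagger .
\ee
The matrices $\Sigma_V\in{\cal S}_N$ are unitary and independent of $S_0$. Their joint law is unchanged by a common rotation $\Sigma_V\to O^\dagger\Sigma_VO$. This is the invariance conjectured by Wigner and established in Ref.~\onlinecite{BFB}.

We need two properties of the distributions (\ref{dens}).

(a) One may write $\phi=\chi W^{-1/2}$. Here $\chi$ has independent Gaussian entries with $\langle|\chi_{ij}|^2\rangle=1$, and $W$ is independent of $\chi$ with density $\propto\Det W^{\beta N/2}e^{-\beta\tr W/2}$. This is checked by integrating over $W$. Since $W$ is a Wishart matrix with $2N-1+2/\beta$ degrees of freedom, the Marchenko--Pastur law and the standard tail bound for the smallest eigenvalue \cite{Forrester} give
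\be
\tr W^{-1}=1+o(1),\qquad N\tr W^{-2}=2+o(1),\qquad\langle\|W^{-1}\|^k\rangle=O(N^{-k}).
\label{W}
\ee
For $\beta=4$ the number of degrees of freedom is not an integer. The eigenvalues increase stochastically with this number, by the FKG inequality, so the integer cases suffice.

(b) By the computation leading to (\ref{dens}), deleting a row and a column lowers the exponent $s$ by $\beta/2$. A diagonal entry $\ell$ of $L_0$ therefore has density $\propto(1+\ell^2)^{-\beta N/2-1}$ and mean square $1/(\beta N-1)$. By rotation invariance and polarization, every entry of $L_0$ has mean square $O(1/N)$ in any orthonormal basis.

We now estimate $\Sigma_V$. The matrix $\Theta=\arctan V$ also satisfies (\ref{hyp}), and $\tr|\Theta-V|=O(N^{-1/2})$. The matrix $U=(1-iH^{-1})/(1+iH^{-1})$ belongs to the circular ensemble, and (\ref{S}) can be written in the stub form \cite{BB,BFB}
\be
S_{\tan u\Theta}=U_{11}-U_{12}\left(e^{-2iu\Theta}+U_{22}\right)^{-1}U_{21}.
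\ee
A shift of $u$ by $u_0$ amounts to multiplying $U$ on both sides by $1\oplus e^{iu_0\Theta}$, which preserves its law. Consequently the norms of the derivatives of $\Sigma_{\tan u\Theta}$ have distributions that do not depend on $u$. At $u=0$ these derivatives are
\be
\Sigma'=iA_V,\qquad A_V\equiv2\phi^\dagger\Theta\phi,\qquad\Sigma''=-4i\phi^\dagger\Theta G\Theta\phi .
\ee

Bernstein's inequality, applied on a net of the unit sphere \cite{Vershynin}, bounds $\|\chi^\dagger\Theta\chi-\tr\Theta\|$ by $C(N^{1/2}\|\Theta\|_2+N\|\Theta\|)$ in every moment. With (\ref{W}) this gives $\|A_V\|=O(N^{-1/2})$ in every moment.

For the second derivative put $Q=(1+\phi\phi^\dagger)^{1/2}\Theta\phi$. Then
\be
\phi^\dagger\Theta G\Theta\phi=Q^\dagger L_0Q-iA_V^2/4,\qquad\tr Q^\dagger Q=\tr\phi^\dagger\Theta^2\phi+\tr A_V^2/4,
\ee
and the last expression has bounded mean. In the singular basis of $Q$, property (b) bounds the mean of $\|Q^\dagger L_0Q\|_2$ over $L_0$ by $CN^{-1/2}\tr Q^\dagger Q$. Also $\|A_V^2\|_2\le N^{1/2}\|A_V\|^2$. Thus $\langle\|\Sigma''\|_2\rangle=O(N^{-1/2})$, and integration from $u=0$ to $u=1$ yields
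\be
\langle\|\Sigma_V-1\|\rangle=O(N^{-1/2}),\qquad\langle\|\Sigma_V-1-iA_V\|_2\rangle=O(N^{-1/2}).
\label{est}
\ee

Finally, let $w_k=O(1/N)$ be the eigenvalues of $W^{-1}$ and $\chi_k$ the columns of $\chi$ in the corresponding basis. Then
\be
\tr A_V=2\sum_kw_k\,\chi_k^\dagger\Theta\chi_k,\qquad\tr A_V^2=4\sum_{k,l}w_kw_l|\chi_k^\dagger\Theta\chi_l|^2 .
\ee
Each $\chi_k^\dagger\Theta\chi_k$ has mean $\tr\Theta$ and bounded variance. So $(\tr A_V)^2/N=4(\tr\Theta)^2/N+o(1)$, and the terms $k=l$ in $\tr A_V^2$ contribute $8(\tr\Theta)^2/N+o(1)$. At fixed $W$, the terms $k\ne l$ have total mean $4\tr\Theta^2+o(1)$. Their variance is $O(1/N)$, because terms with disjoint index pairs are independent. For the traceless part $A_V^0$ of $A_V$ we obtain, after polarization in $\Theta$,
\be
{N_1N_2\over N^2}\,\tr A_V^0A_{V'}^0=g(V,V')+o(1).
\label{gram}
\ee
Equations (\ref{fact}), (\ref{est}) and (\ref{gram}) contain all that we need from the Hamiltonian.

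\section{The Pencil of $\Omega$-Matrices}

An $\Omega$-matrix is fixed by its off-diagonal block $Y\in{\cal S}_n$. We call $Y$ standard if its density is $\propto\exp(-\beta\tr Y^\dagger Y/2)$. Equivalently, $Y=(h+i\tilde h)/\sqrt2$, where $h$ and $\tilde h$ are independent Gaussian Hermitian matrices with unit off-diagonal variance. The squared singular values of $Y$ form the Laguerre ensemble
\be
P(\lambda)\propto\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_je^{-\beta\lambda_j/2}.
\label{lag}
\ee
Any fixed number of the smallest $x_j=(n\lambda_j)^{1/2}$ converge jointly in law to points $0<\xi_1<\xi_2<\cdots$ (Ref.~\onlinecite{RR}, with $a=2/\beta-1$).

We also need to control the large $x_j$. Put $\gamma_j=1/(\lambda_j+\eta)$. Integration by parts in (\ref{lag}) against the vector field $\lambda_j\gamma_j$ gives
\be
\eta\Bigl\langle\sum_j\gamma_j^2+\beta\sum_{i<j}\gamma_i\gamma_j\Bigr\rangle={\beta\over2}\Bigl\langle\sum_j\lambda_j\gamma_j\Bigr\rangle\le{\beta n\over2}.
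\ee
Taking $\eta=\ell^2/n$, we see that the number of $x_j\le\ell$ has mean square at most $4\beta\ell^2$. Therefore ${\rm Prob}(x_m\le\ell)\le4\beta\ell^2/m^2$, and the sum of $x_j^{-2}$ over $x_j>\ell$ has mean at most $C/\ell$. The choice $\ell=m^{1/2}$ shows that $\sum_{j>m}x_j^{-2}\to0$ in probability as $m\to\infty$, uniformly in $n$.

Call a set of increasing positive sequences {\it regular} if $x_1$ is bounded away from zero, each $x_j$ is bounded above, and $\sum_{j>m}x_j^{-2}\to0$ uniformly. We have shown that, up to an arbitrarily small probability, the Laguerre sequences and $\xi$ lie in a regular set. From now on $x$ is restricted to such a set, and constants may depend on it.

For a constant $b$ and a finite index set $I$, write $x_I=\prod_{j\in I}x_j$ and
\be
\Psi(x)=\sum_I|I|!\,{b^{|I|}\over x_I^2}=\int_0^\infty du\,e^{-u}\prod_j\Bigl(1+{ub\over x_j^2}\Bigr),\qquad\delta_m=\Psi(x)-\Psi(x_1,\dots,x_m).
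\ee
The product is at most $(1+ub/x_1^2)^{m_0}e^{u/4}$ for a fixed $m_0$. Hence on a regular set $\Psi$ is bounded and $\delta_m\to0$ uniformly.

Let $Y$ be $\tau^{1/2}$ times an infinite standard matrix, with principal submatrices $Y_I$. We identify $x$ with a diagonal matrix. Let $Z_m$ be the $m\times m$ corner of $1+x^{-1/2}Yx^{-1/2}$, and put
\be
f_m=\Det Z_m,\qquad F_m=\adj Z_m,\qquad\Phi_m=x^{-1/2}F_mx^{-1/2}.
\label{trunc}
\ee
Then $\Phi_m/f_m$ is the inverse of the corner of $x+Y$. We extend $F_m$ and $\Phi_m$ by zeros.

Expansion in the diagonal entries gives, with $I\subset\{1,\dots,m\}$ and $i\ne j$,
\be
f_m=\sum_I{\Det Y_I\over x_I},\qquad(F_m)_{ij}=(x_ix_j)^{-1/2}\sum_{I\not\ni i,j}{(\adj Y_{I\cup\{i,j\}})_{ij}\over x_I}.
\ee
The entry $(F_m)_{ii}$ is the first sum restricted to $I\not\ni i$. Different terms of each sum are orthogonal, since the law of $Y$ is invariant under $Y_{kl}\to e^{i(\alpha_k+\alpha_l)}Y_{kl}$.

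A determinant, Pfaffian or cofactor of degree $k$ in $Y$ consists of at most $2^kk!$ orthogonal monomials in independent complex Gaussians. The coefficients are at most $2^k$, and no variable occurs more than twice. Its mean square is thus at most $b^kk!$ for a suitable $b$.

Set $v_{ii}=1$ and $v_{ij}=1/(x_ix_j)$ for $i\ne j$. For $m'>m$ we conclude that
\be
\langle|f_{m'}-f_m|^2\rangle\le C\delta_m,\quad\langle|(F_{m'})_{ij}|^2\rangle\le Cv_{ij},\quad\langle|(F_{m'}-F_m)_{ij}|^2\rangle\le C\delta_mv_{ij},
\label{three}
\ee
where the last bound is for $i,j\le m$. Dividing by $x_ix_j$ and summing over $i,j$ gives
\be
\bigl\langle|f_{m'}-f_m|^2+\|\Phi_{m'}-\Phi_m\|_2^2\bigr\rangle\le\epsilon_m\equiv C\Bigl(\delta_m+\sum_{j>m}x_j^{-2}\Bigr)\to0 .
\label{cauchy}
\ee
So $(f_m,\Phi_m)$ has a mean-square limit $(f_\infty,\Phi_\infty)$. Normalized characteristic polynomials have been used to describe local limits in a similar way in Ref.~\onlinecite{CNN}.

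The limit $f_\infty$ is almost surely nonzero. To see this for $\tau>0$, regard it as a polynomial in the entries of the $m\times m$ corner of $Y$. Its part of highest degree is $(x_1\cdots x_m)^{-1}\Det Y_{\{1,\dots,m\}}\,f_>$, where $f_>$ is the limit formed from the indices $j>m$ alone. A nonzero polynomial in Gaussian variables almost never vanishes. Therefore
\be
{\rm Prob}(f_\infty=0)\le{\rm Prob}(f_>=0)\le\langle|f_>-1|^2\rangle\le\delta_m\to0 .
\ee

We can now give (\ref{pencil}) a precise meaning. For a real positive semidefinite $d\times d$ matrix $g_{pq}$, let $Y(p)=\sum_q(g^{1/2})_{pq}Y_q$, where the $Y_q$ are standard and independent of each other and of $\xi$. We {\it define} $\xi_1(p)\le\xi_2(p)\le\cdots$ as the reciprocal singular values of the Hilbert--Schmidt operator $\Phi_\infty/f_\infty$ built from $x=\xi$ and $Y=Y(p)$. They are the limits, in probability, of the smallest singular values of the corners of $\xi+Y(p)$.

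The same numbers arise from the $n\times n$ pencil
\be
n^{1/2}Y_0+Y(p),
\label{finite}
\ee
with $Y_0$ a further standard matrix. By invariance of $Y(p)$ we may replace $n^{1/2}Y_0$ by the diagonal matrix of its singular values $x_j$. The pair $(f_m,\Phi_m)$ involves only $x_1,\dots,x_m$, and (\ref{cauchy}) is uniform in $m'=n$. Letting first $n$ and then $m$ tend to infinity, we find that the smallest singular values of (\ref{finite}) converge jointly in law to the $\xi_j(p)$. In particular each sequence $\xi_j(p)$, at fixed $p$, has the law of $\xi$.

\section{Universal Correlations at the Hard Edge}

\subsection{A Normal Form for the Reflection Matrix}

We write $x_j=x_j(0)$ and $\rho_j=R_j(0)^{1/2}$. In the circular ensemble the $R_j$ have the Jacobi density \cite{RMP}
\be
P(R)\propto\prod_{i<j}|R_i-R_j|^\beta\prod_j(1-R_j)^{\beta(N_2-N_1+1)/2-1}.
\ee
Its hard-edge limit is known \cite{HMF}. We give a short argument that also controls the tail.

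By the Wishart representation of this ensemble \cite{Forrester}, the $(1-R_j)/R_j$ are distributed as the eigenvalues of $\lambda^{-1/2}\chi^\dagger\chi\lambda^{-1/2}$. Here $\lambda$ is diagonal with law (\ref{lag}), and $\chi$ is an independent $N_2\times n$ Gaussian matrix. Thus the $x_j^{-2}$ are the eigenvalues of
\be
(n\lambda)^{-1/2}\,{\chi^\dagger\chi\over N_2}\,(n\lambda)^{-1/2}+{1\over N_1N_2}.
\ee
The entries of $\chi^\dagger\chi/N_2-1$ have mean square $O(1/N)$, and $\tr(n\lambda)^{-1}$ is bounded in probability. The above matrix therefore differs from $(n\lambda)^{-1}$ by $o(1)$, both in norm and in trace. Hence the $x_j$ converge to the $\xi_j$, and may again be restricted to a regular set.

Let $e_j$ be the unit vectors in channel space and $e_j^\pm=(e_j\pm ie_{n+j})/\sqrt2$ for $j\le n$. For nonzero complex $y_1,\dots,y_n$, let $X(y)$ be the $N\times n$ matrix with columns
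\be
X_j=\left(y_j^{-1/2}e_j^++y_j^{1/2}e_j^-\right)/\sqrt2 .
\ee
Then $X^TX=1$, and $X_j=e_j$ if $y_j=1$. The {\it physical} values $y_j\in(0,1]$ are defined by $\rho_j=2y_j/(1+y_j^2)$. They satisfy $Ny_j\ge x_j$. For these values $B=X\rho^{1/2}$ obeys $B^\dagger B=1$ and $B^TB=\rho$.

By (\ref{fact}), $r_V=\tilde\Xi^\dagger\Sigma_V\Xi$, where $\Xi$ and $\tilde\Xi$ consist of the first $n$ columns of $S_0^{1/2}$ and $S_0^{-1/2}$. Multiplying them on the right by unitary matrices, we can arrange $\tilde\Xi^\dagger\Xi=\rho$. The columns of $(\tilde\Xi,\Xi)$ then have the same Gram matrix as those of $(B^*,B)$. For $\beta=2$ the two systems therefore differ by a rotation.

For $\beta=1,4$ we have $\Xi=\Xi_1+i\Xi_2$ and $\tilde\Xi=\Xi_1-i\Xi_2$, with $\Xi_1,\Xi_2$ real or quaternion. The Takagi--Hua decomposition of $r_0$ preserves this structure. The Gram matrix argument, applied to $(\Xi_1,\Xi_2)$, again produces a rotation.

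This rotation depends only on $S_0$, so it can be absorbed in the law of the $\Sigma_V$. Jointly in $V$, the singular values of $r_V$ are therefore distributed as those of
\be
\rho^{1/2}Z(y)\rho^{1/2},\qquad Z(y)=X^T(1+D)X,\qquad D=O^\dagger(\Sigma_V-1)O.
\label{normal}
\ee
Here $y$, the family $\Sigma_V$, and a Haar-distributed $O$ in $SO(N)$, $SU(N)$ or $Sp(N)$ are independent. As in (\ref{trunc}) we put $f=\Det Z$, $F=\adj Z$ and $\Phi=x^{-1/2}Fx^{-1/2}$. At the physical $y$, the singular values of $\Phi/f$ are the $1/x_j(V)$.

\subsection{Removal of the Distant Channels}

In this subsection $\Sigma_V$ is fixed and averages are over $O$. By (\ref{est}) we may assume $\|D\|\le t/2$, where $t=C_0N^{-1/2}$. The exceptional probability is small when $C_0$ is large.

We use two symmetries. A real rotation of the plane $(e_j,e_{n+j})$ multiplies $y_j^{1/2}$ by a phase. A simultaneous permutation of the $e_j$ and of the $e_{n+j}$ permutes the $y_j$, along with the rows and columns of $Z$. Both can be absorbed in $O$.

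We also use the concentration of Haar measure \cite{Meckes}. If a real function $\ell(O)$ has Lipschitz constant $\Lambda$ in the Hilbert--Schmidt metric, then for real $\alpha$
\be
\bigl\langle e^{\alpha(\ell-\langle\ell\rangle)}\bigr\rangle\le e^{C\alpha^2\Lambda^2/N}.
\label{conc}
\ee
In particular its variance is $O(\Lambda^2/N)$.

Consider first the unphysical region $t\le|y_j|\le1/t$. There $\|X\|^2\le1/t$, so $\|Z-1\|\le1/2$. The average of $\tr\ln Z$ is holomorphic in $y$ and invariant under phase rotations, hence constant. At $y_j=1$ the matrix $Z$ is a corner of a unitary matrix, so the real part of this constant is not positive. Moreover
\be
|\delta\ln|f||\le\|Z^{-1}\|_2\|\delta Z\|_2\le2n^{1/2}\|\delta O\|_2 .
\ee
Equation (\ref{conc}) with $\ell=\ln|f|$ now shows that throughout this region
\be
\langle|f|^2\rangle\le C,\qquad\langle\|F\|_2^2\rangle\le4n\langle|f|^2\rangle\le Cn .
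\label{test}
\ee

To pass to the physical $y$ we use the polynomial structure. The function $f$ is homogeneous of degree two in each column of $X$, and $F_{ij}$ has degree $2-\delta_{ik}-\delta_{jk}$ in column $k$. Therefore $f$ and $F_{ii}$ have the form
\be
\psi(y)=\sum_{I\cap I'=\emptyset}c_{II'}\,y_I^{-1}y_{I'},
\ee
where $F_{ii}$ does not contain $y_i$. For $i\ne j$, $F_{ij}$ is a sum of four terms $y_i^{\pm1/2}y_j^{\pm1/2}\psi_{\pm\pm}$, with $\psi_{\pm\pm}$ of the same form in the remaining variables. By phase invariance all the coefficients of $f$, or of one $F_{ij}$, are mutually orthogonal. By permutation invariance $\langle|c_{II'}|^2\rangle$ depends only on $k=|I|$ and $l=|I'|$.

Choose each $y_j$ independently to be $t$ or $1/t$, with equal probability. Let $a$ be the resulting mean of $\langle|\psi|^2\rangle$. Equation (\ref{test}) and permutation symmetry give $a\le C$ for $f$ and $F_{ii}$, and bound the mean square of $F_{ij}$ by $C/n$. Since $y_i^{\pm1}$ has mean at least $1/(2t)$, we get $a\le Ct^2/n\le C/N^2$ for each $\psi_{\pm\pm}$.

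Under the same choice, $|y_I^{-1}y_{I'}|^2$ has mean at least $(2t^2)^{-k-l}$. With $n'\ge n-2$ variables, the number of pairs $(I,I')$ of sizes $(k,l)$ is
\be
{n'!\over k!\,l!\,(n'-k-l)!}\ge{(n'/e)^{k+l}\over k!\,l!}.
\ee
Their total contribution cannot exceed $a$. Hence, for a constant $b\ge2et^2N^2/n'$,
\be
\langle|c_{II'}|^2\rangle\le a\,k!\,l!\,(b/N^2)^{k+l}.
\label{coeff}
\ee

Now let $y$ be physical, and let $\hat y=(y_1,\dots,y_m,1,\dots,1)$. At both points the monomial $y_I^{-1}y_{I'}$ lies between $0$ and $N^k/x_I$. Its two values agree if $I'$ is empty and $I\subset\{1,\dots,m\}$. For given $l$, the sum of $l!\,(b/N^2)^l$ over $I'$ is at most $(b/N)^l$. For large $N$, Eq.~(\ref{coeff}) thus yields
\be
\langle|\psi(y)|^2\rangle\le2a\Psi,\qquad\langle|\psi(y)-\psi(\hat y)|^2\rangle\le a\left(\delta_m+2b\Psi/N\right).
\ee
The prefactors of $\psi_{\pm\pm}$ have squares at most $N^2/(x_ix_j)$. We have therefore recovered the three bounds (\ref{three}), with $\delta_m$ replaced by $\delta_m+1/N$.

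Let $\hat\Phi$ be the $m\times m$ corner of $x^{-1/2}F(\hat y)x^{-1/2}$, extended by zeros. Summing as before,
\be
\bigl\langle|f(y)-f(\hat y)|^2+\|\Phi(y)-\hat\Phi\|_2^2\bigr\rangle\le\epsilon_m+C/N .
\label{remove}
\ee
Up to a small error, all reflection eigenvalues except the first $m$ may thus be set equal to one.

\subsection{Rescaling at the Hard Edge}

We now fix $m$ and let $N\to\infty$. Split $Z(\hat y)$ into blocks with indices $j\le m$ (subscript $<$) and $m<j\le n$ (subscript $>$).

The block $Z_{>>}$ is a corner of the unitary matrix $1+D$. So $Z_{>>}^\dagger Z_{>>}=1-D_1^\dagger D_1$, where $D_1$ is a submatrix of $D$. Since $\|D_1\|\le1/2$ and $\|D_1\|_2^2\le n\|D\|^2\le C$, the number $\zeta=\Det Z_{>>}$ satisfies
\be
c\le|\zeta|\le1,
\label{zeta}
\ee
with $c$ independent of $m$. In terms of the Schur complement ${\cal Z}=Z_{<<}-Z_{<>}Z_{>>}^{-1}Z_{><}$,
\be
f(\hat y)=\zeta\,\Det{\cal Z},\qquad\hat\Phi=\zeta\,x^{-1/2}(\adj{\cal Z})\,x^{-1/2}.
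\label{schur}
\ee

For $j\le m$ we have $y_j\sim x_j/[2(N_1N_2)^{1/2}]$, so $\|X_<\|^2=O(N)$. In the second term of ${\cal Z}$ we may therefore replace $Z_{>>}^{-1}$ by $1$ and drop the vectors $e_j^-$, with an error $O(N^{-1/2})$. The remaining entries are bounded multiples of
\be
N\,(e_i^+)^TD\,\Pi\,D\,e_j^+,
\ee
where $\Pi$ projects on $e_{m+1},\dots,e_n$. This quantity has zero mean, by rotation of the plane $(e_i,e_{n+i})$. Its Lipschitz constant is $O(N\|D\|^2)=O(1)$, so it is $o(1)$ by (\ref{conc}). Dropping the $e_j^-$ in $Z_{<<}-1$ also costs $O(N^{-1/2})$. We are left with
\be
{\cal Z}=1+x^{-1/2}{\cal Y}x^{-1/2}+o(1),\qquad{\cal Y}_{ij}=(N_1N_2)^{1/2}(e_i^+)^TDe_j^+ .
\label{Z}
\ee

Multiples of the unit matrix do not contribute to ${\cal Y}$, because $(e_i^+)^Te_j^+=0$. For a traceless ${\cal E}\in{\cal S}_N$, the entries of $O^\dagger{\cal E}O$ have mean square at most $C\|{\cal E}\|_2^2/N^2$. By (\ref{est}) we may then replace $D$ by $iO^\dagger A_V^0O$ in ${\cal Y}$.

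Only $2m$ columns of $O$ now enter. They can be written as $\chi(\chi^\dagger\chi)^{-1/2}$, with $\chi$ an $N\times2m$ Gaussian matrix and $\chi^\dagger\chi/N=1+o(1)$. The relevant block of $NO^\dagger A_V^0O$ is thus $\chi^\dagger A_V^0\chi+o(1)$.

Take any real linear combination of the $A_V^0$, and pass to its eigenbasis. Then $\chi^\dagger A^0\chi$ becomes a sum of independent centered terms, with weights at most $\|A^0\|\to0$. By Lindeberg's theorem, the blocks for different $V$ are jointly asymptotic to Gaussian Hermitian matrices with covariance $\tr A_V^0A_{V'}^0$. (Limits of this kind are familiar from Ref.~\onlinecite{OV}.)

If $h$ is a Gaussian Hermitian $2m\times2m$ matrix with blocks $h_{ab}$ and unit off-diagonal variance, then
\be
(e^+)^The^+={1\over2}(h_{11}-h_{22})+{i\over2}(h_{12}+h_{21})
\ee
is a standard element of ${\cal S}_m$. The overall factor $i$ does not affect the law. By (\ref{gram}), the matrices ${\cal Y}$ converge jointly to the corners of the $Y(p)$ of section III, independently of $x$.

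It remains to combine the estimates. By (\ref{schur}) and (\ref{Z}), the pair $(f(\hat y),\hat\Phi)/\zeta$ converges in law to $(f_m,\Phi_m)$, jointly for all perturbations. By (\ref{remove}) and (\ref{zeta}), its distance from $(f,\Phi)/\zeta$ is small in probability for large $m$ and $N$. By (\ref{cauchy}), $(f_m,\Phi_m)$ is close to $(f_\infty,\Phi_\infty)$, and $f_\infty\ne0$. The factor $\zeta$ cancels in the ratio. Hence $\Phi/f$ converges in law to $\Phi_\infty/f_\infty$ in the Hilbert--Schmidt norm, and the singular values converge with it. This proves the central result of the paper.

\medskip\noindent
{\bf Theorem.} {\it Let $\beta=1,2$ or $4$, and let $N\to\infty$ with $cN\le N_1\le N_2$. Suppose that the Hermitian matrices $V_1,\dots,V_d$ satisfy (\ref{hyp}) and that $g(V_p,V_q)\to g_{pq}$. Then for every fixed $k$, in the cavity (\ref{S}),}
\be
\Bigl(\sqrt{N_1N_2\,[1-T_j(V_p)]}\Bigr)_{j\le k,\,p\le d}\ \longrightarrow\ \bigl(\xi_j(p)\bigr)_{j\le k,\,p\le d}
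\ee
{\it in distribution. Here $T_1\ge T_2\ge\cdots$, and the $\xi_j(p)$ are the singular values of the pencil of section III.}
\medskip

Let us specialize to two perturbations $V,V'$ and set
\be
\tau=\lim g(V-V',V-V').
\label{tau}
\ee
The two matrices (\ref{finite}) are jointly Gaussian, with correlation coefficient $1-\tau/2n+O(n^{-2})$. Up to scale factors that tend to one, they are two values of the stationary Ornstein--Uhlenbeck process of $\Omega$-matrices. This process is the Brownian motion of Ref.~\onlinecite{Macedo} with $\alpha=0$. Its hard-edge limit therefore gives the complete two-parameter law of the cavity, for each $\beta$.

For $\beta=2$ that law is determinantal with the extended Bessel kernel \cite{FNH,TW}. Its connected density correlator is
\be
16xx'\int_0^1ds\int_1^\infty ds'\,ss'J_0(2xs)J_0(2x's)J_0(2xs')J_0(2x's')\,e^{\tau(s^2-s'^2)} .
\ee
This is Mac\^edo's function, with $\rho_0=2/\pi$ and $2\delta u^2/\gamma=\tau$ in his notation. Both the quadratic relation between time and parameter and the friction coefficient $\gamma$ now follow from (\ref{metric}) and (\ref{tau}).

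For two energies and $M\gg N$ we find
\be
\tau={N_1N_2\over N}\,{(E-E')^2\over\Gamma^2},\qquad\Gamma={N\Delta\over2\pi}.
\ee
The most open channels thus decorrelate on the scale $\Gamma/\sqrt N$, far below the correlation width $\Gamma$ of the conductance.

\section{The Curvature Formula}

The simplest quantity that involves three parameter values is the level curvature. Its distribution is known in the bulk of a spectrum \cite{ZD} and, for $\beta=2$, at the soft edge \cite{Fyodorov}. We now compute it for the lowest level of the limit.

Take $V=uV_1$ with $g(V_1,V_1)\to1$. The pencil is then $\xi+uY$, with $Y=(h+i\tilde h)/\sqrt2$ standard. The pairs $(f_m,\Phi_m)$ are polynomials in $u$, and (\ref{cauchy}) holds uniformly on the complex circle $|u|=1$. By Cauchy's formula they converge near $u=0$ together with all derivatives. Since $f_\infty(0)=1$ and $\xi_1$ is simple, $\xi_1(u)$ is smooth near zero. Its derivatives are the limits of those for the corners.

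The $\Omega$-matrix with off-diagonal block $\xi+uY$ is unitarily equivalent to
\be
\pmatrix{\xi+uh/\sqrt2&u\tilde h/\sqrt2\cr u\tilde h/\sqrt2&-\xi-uh/\sqrt2\cr}.
\ee
Second-order perturbation theory at $u=0$ gives
\be
\xi_1'={h_{11}\over\sqrt2},\qquad\xi_1''={\tilde h_{11}^2\over2\xi_1}+{\cal K},\qquad{\cal K}=\sum_{j\ge2}\Bigl[{|h_{1j}|^2\over\xi_1-\xi_j}+{|\tilde h_{1j}|^2\over\xi_1+\xi_j}\Bigr].
\ee
The diagonal entries have variance $2/\beta$ and are independent of ${\cal K}$. Put $\kappa=2\omega/\beta$ and $w=\kappa^2+2i\kappa\xi_1$. The Gaussian average at fixed $\xi$ is
\be
\langle e^{i\omega{\cal K}}\rangle=\prod_{j\ge2}\Bigl(1+{w\over\xi_j^2-\xi_1^2}\Bigr)^{-\beta/2}.
\label{prod}
\ee

Each factor has modulus at most one. By this bound and the tail estimate of section III, we may average (\ref{prod}) in the ensemble (\ref{lag}) and then let $n\to\infty$. In that ensemble $n\lambda_1$ is exponential with rate $\beta/2$. It is independent of the differences $\lambda_j-\lambda_1$. These are the eigenvalues of a positive matrix $\tilde W$ of size $n-1$, with density $\propto\Det\tilde W^\beta e^{-\beta\tr\tilde W/2}$.

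The product equals the average of $\exp(-\beta w\,v^\dagger\tilde W^{-1}v/2n)$ over a Gaussian vector $v$ with $\langle|v_j|^2\rangle=1$. By rotation invariance $v^\dagger\tilde W^{-1}v$ has the law of $|v|^2/\sigma$, where $\sigma=1/(\tilde W^{-1})_{11}$ is independent of $v$. As a Schur complement, $\sigma$ has density $\propto\sigma^\beta e^{-\beta\sigma/2}$. Writing $z=\beta\sigma/2$ and using $|v|^2/n\to1$, we obtain at fixed $\xi_1$
\be
\langle e^{i\omega{\cal K}}\rangle=\int_0^\infty dz\,{z^\beta e^{-z}\over\beta!}\exp\Bigl(-{\omega^2+i\beta\omega\xi_1\over z}\Bigr).
\ee
The joint law of position, velocity and curvature is therefore
\be
{\rm Prob}(\xi_1>x)=e^{-\beta x^2/2},\qquad\xi_1'={\eta_1\over\sqrt\beta},\qquad\xi_1''={\eta_2^2\over\beta\xi_1}-{\beta\xi_1\over z}+\eta_3\sqrt{2\over z}.
\label{curv}
\ee
Here $\eta_1,\eta_2,\eta_3$ are standard normal, $z$ has density $z^\beta e^{-z}/\beta!$, and these four variables and $\xi_1$ are independent. Equation (\ref{curv}) is the principal result of this section.

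As a test, stationarity in $u$ suggests that $(\xi_1^2)''$ should have zero mean. With $\langle\xi_1^2\rangle=2/\beta$ and $\langle1/z\rangle=1/\beta$, Eq.~(\ref{curv}) indeed gives
\be
\langle\xi_1'^2+\xi_1\xi_1''\rangle={1\over\beta}+{1\over\beta}-{2\over\beta}=0 .
\ee

Unlike the bulk distribution, the law (\ref{curv}) is asymmetric. Repulsion from the second level makes ${\rm Prob}(\xi_1''<-k)$ decay as $k^{-\beta-1}$, as in the bulk. Repulsion from the edge gives ${\rm Prob}(\xi_1''>k)\sim3/(2\beta k^2)$, with the same exponent in all three classes.

The result also shows where the Brownian description ends. In a Markov process, the spectra at $u$ and $-u$ would be independent given the spectrum $\xi$ at zero. But $[\xi_1(u)-\xi_1]/u$ and $[\xi_1-\xi_1(-u)]/u$ both tend to $\eta_1/\sqrt\beta$, which is random and independent of $\xi$. No Markov process of the levels, whatever its clock, can therefore reproduce the three-parameter law.

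\section{Summary and Conclusions}

We have derived the parametric statistics of the most open channels of a chaotic cavity from its Hamiltonian. In all three Dyson classes, and at any finite set of energies and perturbations obeying (\ref{hyp}), they are those of the Gaussian pencil (\ref{pencil}). The microscopic details enter only through the quadratic form (\ref{metric}).

For pairs of parameter values, this turns the hard-edge law of the Brownian motion model into a theorem with no adjustable constant. For three or more values the pencil replaces that model, and the curvature law (\ref{curv}) is an explicit example of what it adds.

The proof assumes ideal leads and perturbations that preserve the symmetry class. It uses the exact invariances of the Lorentzian ensemble, or equivalently of the stub model. The usual identification of this model with the Gaussian ensemble for $M\to\infty$ \cite{Brouwer,BFB} is neither used nor reproved here. The convergence holds for finitely many parameter values at a time, and (\ref{curv}) refers to the limit. Tunnel barriers destroy the independence expressed by (\ref{fact}) and would require a different argument.

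\end{document}
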